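\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\addvspace{\medskipamount}\par\noindent{\it #1}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\title{Entropic hypocoercivity under a lower Hessian bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for the kinetic Fokker-Planck equation with a potential satisfying $\nabla^2V\ge -K$, exponential decay of the entropy and hypercontractivity are both equivalent to the log-Sobolev inequality for $e^{-V}$. No relation between $K$ and the log-Sobolev constant $\rho$ is needed. For a friction $\gamma$ the rate is of order $\gamma\rho/(\gamma^2+\rho+K)$, and we show that this is the best dimension-free rate for all values of the parameters. The hypothesis is optimal too: entropy decay can fail when the Hessian is allowed to grow at infinity, however slowly.
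\end{abstract}

\tableofcontents

\section{Introduction}

We study the decay of the relative entropy along the kinetic Fokker-Planck equation with potential $V$ and friction $\gamma$. For the reversible diffusion associated with $e^{-V}$, a log-Sobolev inequality gives exponential decay of the entropy and hypercontractivity, whatever the potential is. In the kinetic equation only the velocity is subject to dissipation, and the known results require more from $V$. Our purpose is to determine which bound on the Hessian is really needed, and which rate it gives.

\medskip

A first family of results rests on twisted gradients. Villani \cite{Villani1} proves convergence in $H^1$ under a Poincar\'e inequality and the condition $\|\nabla^2V\|\le c(1+\|\nabla V\|)$. He proves convergence in entropy under a log-Sobolev inequality and the stronger condition that $\nabla^2V$ is bounded. Baudoin \cite{Baudoin} derives both results, with explicit constants, from a generalized Bakry-\'Emery criterion. Cattiaux, Guillin, Monmarch\'e and Zhang \cite{CGMZ} reach some unbounded Hessians by assuming a stronger, weighted, log-Sobolev inequality.

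\medskip

In $L^2$, a one-sided bound is enough. If $\nabla^2V\ge-K$ and $e^{-V}$ has spectral gap $\rho$, then Cao, Lu and Wang \cite{CLW} obtain a rate of order $\gamma\rho/(\gamma^2+\rho+K)$. Fan, Li and Lu \cite{FLL} recover it by the method of Dolbeault, Mouhot and Schmeiser \cite{DMS}. We refer to Eberle and L\"orler \cite{EL} for lower bounds on the relaxation time.

\medskip

The entropic counterpart of these estimates is recent and relies on optimal transport. Lu \cite{Lu} obtains the sharp order of decay for convex potentials, and Li and Lu \cite{LL1} prove hypercontractivity in the same setting. In \cite{LL2}, Li and Lu extend the entropy decay to $\nabla^2V\ge-K$, provided that $K$ is smaller than the constant in Talagrand's inequality. This is the closest result to ours. Its restriction on $K$ excludes, for instance, a deep double well. For arbitrary $K$, Lu and Luo \cite{LuLuo} obtain a decay of the R\'enyi divergence of order two, at a rate which depends on the initial datum.

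\medskip

We remove the restriction on $K$, both for the entropy and for hypercontractivity, and we show that the log-Sobolev inequality is necessary. We then prove that the result cannot be improved in two respects. First, the rate $\gamma\rho/(\gamma^2+\rho+K)$ is optimal among dimension-free estimates, including in its dependence on $K$; our examples show the same for the $L^2$ rate of \cite{CLW}. Second, the constant $K$ cannot be replaced by any function tending to infinity. In particular, Villani's entropic theorem is false under the Hessian condition of his $H^1$ theorem.

\medskip

The idea of the proof is the following. Let $\nu_t$ be the law of the position, and let $H$ be the entropy relative to $m\propto e^{-V}dx$. The method of \cite{Lu,LL2} is to differentiate $W_2^2(\nu_t,m)$ twice in time. This produces a good term $-H(\nu_t)$ and an error $\frac K2W_2^2(\nu_t,m)$, which can be absorbed only when $K$ is small. We differentiate instead the \textit{Moreau envelope}
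\begin{equation}\label{env}
H_\tau(\nu)=\min_\sigma\left\{H(\sigma)+\frac1{2\tau}W_2^2(\nu,\sigma)\right\}.
\end{equation}
Thus $\nu_t$ is compared with one step of the Jordan-Kinderlehrer-Otto scheme \cite{JKO} started from $\nu_t$, and no longer with the equilibrium. If $1/\tau>K$, the error is absorbed by the penalization in \eqref{env}. The good term becomes $H_\tau(\nu_t)-H(\nu_t)$, and the log-Sobolev inequality is exactly what makes it coercive.

\medskip

Several ingredients are borrowed. The second order inequality of Section \ref{calculus} is a version of the one in \cite{Lu,LL2}, and the passage from a space-time inequality to hypercontractivity follows \cite{LL1}. We prove both in the form that we need. Moreau envelopes are familiar Lyapunov functions in weakly convex optimization \cite{DD}, and \eqref{env} may be seen as a nonlinear analogue of the resolvent used in \cite{DMS}.

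\section{Entropy decay for the kinetic Fokker-Planck equation}

Let $\gamma>0$ and let $V:\R^n\to\R$ be a smooth function such that $e^{-V}$ is integrable and $V\ge-C(1+|x|^2)$ for some $C$. The last condition is automatic if $\nabla^2V$ is bounded from below. We consider the system
\begin{equation}\label{SDE}
\begin{cases}
dx_t=v_t\,dt\\
dv_t=-\gamma v_t\,dt-\nabla V(x_t)\,dt+\sqrt{2\gamma}\,dB_t.
\end{cases}
\end{equation}
It does not explode, since $V+|v|^2/2+(C+1)(1+|x|^2)$ is a Lyapunov function. It leaves invariant the measure $\mu=m\otimes\N$, where $m$ is the probability measure proportional to $e^{-V}dx$ and $\N$ is the standard Gaussian measure. We write
\[
L=\gamma S+Y,\qquad S=\Delta_v-v\cdot\nabla_v,\qquad Y=\nabla V\cdot\nabla_v-v\cdot\nabla_x,
\]
and $\Gamma(f)=|\nabla_vf|^2$. The generator of \eqref{SDE} is $L^*=\gamma S-Y$. The Markov semigroups $P_t$ and $P_t^*$ generated by $L$ and $L^*$ are adjoint in $L^2(\mu)$ and conjugate under $v\mapsto-v$. If the initial law is $f\mu$, then the law at time $t$ is $(P_tf)\mu$. The case $\gamma=1$ is the setting of \cite{Baudoin}.

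For $f\ge0$, let $\Ent_\mu(f)=\int f\ln f\,d\mu-\int f d\mu\,\ln\int fd\mu$. We say that $m$ satisfies $\mathrm{LSI}(\rho)$ if
\[
\Ent_m(g^2)\le\frac2\rho\int|\nabla g|^2dm,\qquad g\in C_0^\infty(\R^n).
\]
The quantity of interest is
\[
\eta(t)=\sup\left\{\frac{\Ent_\mu(P_tf)}{\Ent_\mu(f)}:\ 0<\Ent_\mu(f)<\infty\right\}\le1 .
\]
We denote by $\|P_t\|_0$ the norm of $P_t$ on the mean zero functions of $L^2(\mu)$. Taking $f=1+\eps g$ with $g$ bounded and $\eps\to0$ shows that
\begin{equation}\label{lin}
\eta(t)\ge\|P_t\|_0^2 .
\end{equation}

For comparison, we recall the best available estimate for non-convex potentials with a one-sided Hessian bound.

\begin{theorem}[Li and Lu \cite{LL2}]\label{LiLu}
Assume that $\nabla^2V\ge-K$ and that $m$ satisfies Talagrand's inequality $W_2^2(\cdot,m)\le\frac2{\rho_0}H$, where $0\le K<\rho_0$. Then, for a universal constant $c>0$,
\[
\eta(t)\le\exp\left(-c\,(1-K/\rho_0)^2\min\{\gamma\rho_0t^3,\gamma t,\rho_0t/\gamma\}\right).
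\]
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Assume that $\nabla^2V\ge-K$ for some $K\ge0$, and that $m$ satisfies $\mathrm{LSI}(\rho)$ for some $\rho>0$. Define
\[
\Lambda(t)=\frac1{20}\,\frac{\gamma\rho\,t^3}{40+(\gamma^2+\rho+K)t^2}.
\]
Then, for every $t\ge0$:
\begin{itemize}
\item For every $f\ge0$ with finite entropy,
\[
\Ent_\mu(P_tf)\le e^{-\Lambda(t)}\Ent_\mu(f).
\]
\item For every $1<p\le q$ with $q-1\le e^{\Lambda(t)}(p-1)$, and every $f\in L^p(\mu)$,
\[
\|P_tf\|_{L^q(\mu)}\le\|f\|_{L^p(\mu)}.
\]
\end{itemize}
\end{theorem}

The assumptions of Theorem \ref{LiLu} imply $\mathrm{LSI}(\rho)$ with $\rho=(\rho_0-K)^2/(4\rho_0)$, by the HWI inequality of \cite{OV}. So Theorem \ref{main} contains Theorem \ref{LiLu}, up to the value of $c$. We have not tried to optimize the numerical constants.

\medskip

Theorem \ref{main} is proved in Sections \ref{calculus} to \ref{conv}, and its converse in Section \ref{necessity}. In Section \ref{rate} we show that $\Lambda(t)$ is optimal up to a universal factor, at every time. In Section \ref{hessian} we show that the assumption on the Hessian cannot be relaxed to any unbounded growth condition.

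\subsection{Second order calculus for the position marginal}\label{calculus}

In this section and in the next one, we work under the assumptions of Theorem \ref{main}, and we also suppose that all the derivatives of $V$ of order at least two are bounded. These bounds only serve to justify the computations, and they will be removed in Section \ref{conv}. By the log-Sobolev inequality, $m$ has moments of all orders.

Let $\mathcal A$ be the set of smooth functions on $\R^{2n}$ which are bounded together with all their derivatives, and have a positive infimum. A \textit{regular path} on $[0,T]$ is a smooth family of probability densities $f_t$ with respect to $\mu$, together with a smooth family of maps $u_t:\R^{2n}\to\R^n$, such that
\begin{equation}\label{path}
\partial_tf=Yf+(v-\nabla_v)\cdot(fu),
\end{equation}
$\inf f>0$, and $f$, $u$ and each of their derivatives in $(x,v)$ are bounded on $[0,T]\times\R^{2n}$. Equation \eqref{path} says that $f_t\mu$ is transported by the vector field $(v,u-\nabla V)$. We set
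\[
\E(t)=\Ent_\mu(f_t),\qquad\I(t)=\int f_t\,\Gamma(\ln f_t)\,d\mu,\qquad\J(t)=\int f_t|u_t|^2d\mu .
\]
Let $\nu_t$ be the $x$-marginal of $f_t\mu$, which we identify with its Lebesgue density. Let $e_t(x)$ be the entropy, relative to $\N$, of the conditional law of $v$ given $x$, and let $\E_v(t)=\int e_t\,d\nu_t$. The chain rule and the Gaussian log-Sobolev inequality give
\begin{equation}\label{chain}
\E(t)=H(\nu_t)+\E_v(t),\qquad2\E_v(t)\le\I(t).
\end{equation}
Finally, let $b_t(x)$ and $\Sigma_t(x)$ be the conditional mean and covariance of $v$. Since Gaussian measures minimize the relative entropy when the mean and the covariance are given,
\begin{equation}\label{gauss}
2e_t\ge|b_t|^2+\tr\Sigma_t-n-\ln\det\Sigma_t\ge|b_t|^2 .
\end{equation}

The following lemma is essentially the comparison inequality of \cite{Lu,LL2}. We state it in terms of a $C^2$ function which touches the squared distance from above, because this form will allow $\sigma$ to depend on time.

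\begin{lemma}\label{accel}
Consider a regular path. Let $s\in[0,T]$, and let $\sigma$ be a probability measure such that $H(\sigma)$ and $W=W_2(\nu_s,\sigma)$ are finite. There is a function $G\in C^2([0,T])$ such that $G(t)\ge\frac12W_2^2(\nu_t,\sigma)$, with equality at $t=s$, and
\begin{align}
|G'(s)|&\le W\sqrt{\I(s)},\label{G1}\\
G''(s)&\le2\E_v(s)+H(\sigma)-H(\nu_s)+\frac K2W^2+W\sqrt{\J(s)}.\label{G2}
\end{align}
Moreover $|G'|+|G''|\le C(1+W)$ on $[0,T]$, where $C$ does not depend on $s$ and $\sigma$.
\end{lemma}

\begin{proof}
Let $\bar u_t(x)$ be the conditional mean of $u_t$. The functions $d\nu_t/dm$, $b_t$, $\Sigma_t$ and $\bar u_t$ are bounded with bounded derivatives in $x$, and the first one is bounded away from zero, uniformly in $t$. Integrating \eqref{path} against $1$ and against $v$ in the velocity variable gives
\[
\partial_t\nu+\dv(\nu b)=0,\qquad\partial_t(\nu b)+\dv(\nu\,b\otimes b+\nu\Sigma)=\nu(\bar u-\nabla V).
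\]
Hence the acceleration $a=\partial_tb+(b\cdot\nabla)b$ is
\[
a=-\frac1\nu\dv(\nu\Sigma)-\nabla V+\bar u,
\]
and $|a|\le C(1+|x|)$. Let $X_t$ be the flow of $b_t$ with $X_s(x)=x$. It pushes $\nu_s$ forward to $\nu_t$, and $\partial_t^2X_t=a_t(X_t)$. Let $\nabla\varphi$ be the Brenier map from $\nu_s$ to $\sigma$. The convex function $\varphi$ is finite on $\R^n$ because $\nu_s>0$. We define
\[
G(t)=\frac12\int|X_t-\nabla\varphi|^2d\nu_s .
\]
This is half the cost of a coupling of $\nu_t$ and $\sigma$, which is optimal for $t=s$. Since $b$ is bounded and $a$ grows at most linearly, $G$ is $C^2$ and $|G'|+|G''|\le C(1+W)$. We now drop the index $s$ and put $\xi=x-\nabla\varphi$. Then
\[
G'(s)=\int\xi\cdot b\,d\nu,\qquad G''(s)=\int\left(|b|^2+\xi\cdot a\right)d\nu,
\]
and \eqref{G1} follows from \eqref{chain} and \eqref{gauss}.

Let $A$ be the Alexandrov Hessian of $\varphi$. The distributional Hessian of $\varphi$ is the sum of $A\,dx$ and of a nonnegative matrix-valued measure. Therefore, for $0\le\chi\in C_0^\infty(\R^n)$,
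\[
-\int\xi\cdot\dv(\chi\nu\Sigma)\,dx\le\int\chi\,(\tr\Sigma-\tr(A\Sigma))\,d\nu .
\]
We let $\chi$ increase to $1$ with $\nabla\chi\to0$ uniformly. Using $\xi\in L^2(\nu)$ on the left and monotone convergence on the right, we obtain
\begin{equation}\label{step}
G''(s)\le\int\left(|b|^2+\tr\Sigma-\tr(A\Sigma)-\xi\cdot\nabla V\right)d\nu+W\sqrt{\J(s)} .
\end{equation}
By McCann's change of variables theorem \cite[Theorem 4.4]{McCann}, $A$ is positive definite and $\nu=\sigma(\nabla\varphi)\det A$ almost everywhere. Taking logarithms gives
\begin{equation}\label{MA}
H(\sigma)-H(\nu)=\int\left(V(\nabla\varphi)-V-\ln\det A\right)d\nu,
\end{equation}
where each term is integrable because $V$ grows at most quadratically and both entropies are finite. Now $\tr(A\Sigma)\ge n+\ln\det A+\ln\det\Sigma$, so that by \eqref{gauss},
\[
|b|^2+\tr\Sigma-\tr(A\Sigma)\le2e-\ln\det A .
\]
On the other hand, the bound $\nabla^2V\ge-K$ gives
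\[
-\xi\cdot\nabla V\le V(\nabla\varphi)-V+\frac K2|\xi|^2 .
\]
Inserting these two inequalities in \eqref{step} and using \eqref{MA} yields \eqref{G2}.
\end{proof}

\subsection{The Moreau envelope of the entropy}

We keep the assumptions of Section \ref{calculus}. The minimum in \eqref{env} is attained, since the sublevel sets of $H$ are weakly compact and both terms are weakly lower semicontinuous. The log-Sobolev inequality for $m$ enters through the next lemma, which is a dual form of the hypercontractivity of Hamilton-Jacobi equations \cite{BoGL}.

\begin{lemma}\label{gap}
Let $\nu$ be the position marginal of a regular path at some time. For every $\tau>0$,
\[
H_\tau(\nu)\le\frac{H(\nu)}{1+\rho\tau}.
\]
\end{lemma}

\begin{proof}
We may assume that $H(\nu)>0$. Let $\sigma_r$ be the law at time $r$ of the diffusion with generator $\Delta-\nabla V\cdot\nabla$ and initial law $\nu$, and let $y(r)=H(\sigma_r)$. Then $-y'$ is the Fisher information of $\sigma_r$, so $-y'\ge2\rho y$. By \cite[Lemma 2]{OV},
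\[
W_2(\nu,\sigma_r)\le\int_0^r\sqrt{-y'}\le\int_0^r\frac{-y'}{\sqrt{2\rho y}}=\sqrt{\frac2\rho}\left(\sqrt{y(0)}-\sqrt{y(r)}\right).
\]
We stop at the first time when $y(r)=\theta^2y(0)$, where $\theta=1/(1+\rho\tau)$. Taking $\sigma=\sigma_r$ in \eqref{env} gives
\[
H_\tau(\nu)\le\left(\theta^2+\frac{(1-\theta)^2}{\rho\tau}\right)H(\nu)=\theta H(\nu).
\]
\end{proof}

Combining the two lemmas gives a space-time log-Sobolev inequality which holds for every $K$.

\begin{proposition}\label{stlsi}
For every regular path on $[0,T]$ and every $\kappa>0$,
\[
\frac\rho{\rho+K+\kappa}\int_0^T\sin^2\left(\frac{\pi t}T\right)\E(t)\,dt\le\int_0^T\left[\left(\frac32+\frac{2\pi^2}{\kappa T^2}\right)\I(t)+\frac{\J(t)}{2\kappa}\right]dt .
\]
\end{proposition}

\begin{proof}
Let $\tau=1/(K+\kappa)$ and $F(t)=H_\tau(\nu_t)$. For each $s$, choose a minimizer $\sigma_s$ in \eqref{env} for $\nu=\nu_s$. The distance $W_s=W_2(\nu_s,\sigma_s)$ satisfies $W_s^2\le2\tau H(\nu_s)$, so it is bounded in $s$. Let $G_s$ be the function given by Lemma \ref{accel} for $\sigma=\sigma_s$. Then
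\[
F(t)\le H(\sigma_s)+\frac1\tau G_s(t),\qquad\text{with equality for }t=s .
\]
Thus $F$ is the minimum of a family of functions whose first two derivatives are uniformly bounded. It is therefore Lipschitz and semiconcave. In particular it is twice differentiable at almost every $s$, and at such a point
\[
\tau F'(s)=G_s'(s),\qquad\tau F''(s)\le G_s''(s).
\]
The choice of $\tau$ gives
\[
H(\sigma_s)+\frac K2W_s^2=F(s)-\frac\kappa2W_s^2 .
\]
So \eqref{chain}, \eqref{G1} and \eqref{G2} imply that, almost everywhere,
\[
\tau|F'|\le W\sqrt\I,\qquad\tau F''\le\frac32\I+F-\E-\frac\kappa2W^2+W\sqrt\J .
\]
Let $w(t)=\sin^2(\pi t/T)$. By the Cauchy-Schwarz inequality,
\[
|w'|\sqrt\I+w\sqrt\J\le\sqrt w\left(\frac{4\pi^2}{T^2}\I+\J\right)^{1/2}.
\]
Maximizing over the value of $\sqrt w\,W$, we deduce that
\[
\tau(wF''+w'F')\le w(F-\E)+\frac32\I+\frac1{2\kappa}\left(\frac{4\pi^2}{T^2}\I+\J\right).
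\]
The function $wF'$ has bounded variation and vanishes at both endpoints, and the singular part of its derivative is nonpositive. Hence the left-hand side has a nonnegative integral over $[0,T]$. Finally, by Lemma \ref{gap} and \eqref{chain},
\[
\E-F\ge\frac{\rho\tau}{1+\rho\tau}\,\E=\frac\rho{\rho+K+\kappa}\,\E .
\]
\end{proof}

\subsection{Entropic convergence and hypercontractivity}\label{conv}

We apply Proposition \ref{stlsi} to the forward-backward interpolation used in \cite{LL1}. Let $\Theta=\gamma^2+\rho+K$ and
\[
\beta(T)=\frac{\gamma\rho\,T^3}{8(40+\Theta T^2)} .
\]

\begin{lemma}\label{onestep}
Under the assumptions of Section \ref{calculus}, let $g\in\mathcal A$, $T>0$, $p>1$ and $q=1+(1+\beta(T))(p-1)$. Then $P_Tg\in\mathcal A$, and
\[
\Ent_\mu(P_Tg)\le\frac{\Ent_\mu(g)}{1+\beta(T)},\qquad\|P_Tg\|_q\le\|g\|_p .
\]
\end{lemma}

\begin{proof}
The noise in \eqref{SDE} is additive, and all the derivatives of the drift are bounded. So the derivatives of the stochastic flow with respect to the initial point are bounded by deterministic constants on $[0,T]$. It follows that $P_t$ and $P_t^*$ preserve $\mathcal A$, with bounds uniform in $t\in[0,T]$.

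Let $h\in\mathcal A$, and normalize $g$ so that $\int h\,P_Tg\,d\mu=1$. Put
\[
g_t=P_tg,\qquad h_t=P^*_{T-t}h,\qquad f_t=g_th_t,\qquad u_t=\gamma\nabla_v\ln(h_t/g_t).
\]
We have $\partial_tf=Yf+\gamma(h_tSg_t-g_tSh_t)$, which is \eqref{path}. So $(f,u)$ is a regular path. Consider the functionals
\[
\Phi(t)=\int f_t\ln g_t\,d\mu,\qquad\Psi(t)=\int f_t\ln h_t\,d\mu,
\]
whose sum is $\E(t)$. By \eqref{path},
\[
\Phi'=\int f\,(\partial_t-Y+u\cdot\nabla_v)\ln g_t\,d\mu=\gamma\int h_tSg_t\,d\mu+\int f\,u\cdot\nabla_v\ln g_t\,d\mu=-\gamma\int f\,\Gamma(\ln g_t)\,d\mu,
\]
and in the same way $\Psi'=\gamma\int f\,\Gamma(\ln h_t)\,d\mu$. The parallelogram identity then gives
\[
\I+\frac\J{\gamma^2}=\frac2\gamma(\Psi'-\Phi').
\]
Let
\[
M=\Phi(0)+\Psi(T),\qquad D_g=\Phi(0)-\Phi(T)\ge0,\qquad D_h=\Psi(T)-\Psi(0)\ge0 .
\]
Then $\E(0)=M-D_h$, $\E(T)=M-D_g$, and $\E(t)\ge M-D_g-D_h$ on $[0,T]$. We use Proposition \ref{stlsi} with $\kappa=\gamma^2+40/T^2$. Its right-hand side is at most $2\int_0^T(\I+\J/\gamma^2)dt=4(D_g+D_h)/\gamma$. Writing $\beta=\beta(T)$, we get $\beta(M-D_g-D_h)\le D_g+D_h$, that is
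\begin{equation}\label{key}
D_g+D_h\ge\frac\beta{1+\beta}\,M .
\end{equation}
For $h=1$ we have $D_h=0$ and $M=\Ent_\mu(g)$, and \eqref{key} is the first claim.

For the second claim, let $q'$ be the conjugate exponent of $q$. The variational formula for the entropy gives
\[
\ln\|g\|_p\ge\Phi(0)-\frac{\E(0)}p,\qquad\ln\|h\|_{q'}\ge\Psi(T)-\frac{\E(T)}{q'} .
\]
Adding these, we obtain
\[
\ln\|g\|_p+\ln\|h\|_{q'}\ge\frac{D_h}p+\frac{D_g}{q'}-\left(\frac1p-\frac1q\right)M\ge\frac1{pq'}\left(D_g+D_h-\frac\beta{1+\beta}M\right)\ge0,
\]
because $\frac1p-\frac1q=\frac\beta{1+\beta}\frac1{pq'}$. By homogeneity, $\int hP_Tg\,d\mu\le\|g\|_p\|h\|_{q'}$ for all $g,h\in\mathcal A$. We conclude by taking $h=(P_Tg)^{q-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $V$ is as in Section \ref{calculus} and that $f\in\mathcal A$. Let $T_0=\sqrt{40/\Theta}$. Since $\gamma\rho\le\frac2{3\sqrt3}\Theta^{3/2}$, for $T\le2T_0$ we have $\beta(T)\le\beta(2T_0)<\frac12$, and therefore $\ln(1+\beta(T))\ge\frac45\beta(T)$. If $t\le T_0$, the result follows from Lemma \ref{onestep} with $T=t$. Otherwise we write $t=NT$ with $N$ an integer and $T\in[T_0,2T_0]$. We apply Lemma \ref{onestep} $N$ times and use
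\[
N\ln(1+\beta(T))\ge\frac45\,N\,\frac{\gamma\rho T}{16\Theta}=\frac{\gamma\rho t}{20\Theta}\ge\Lambda(t).
\]

Now let $V$ be general. For $\eps>0$ with $K\eps<1$, let $m_\eps=e^{-V_\eps}dx$ be the convolution of $m$ with the centered Gaussian measure of covariance $\eps\,\mathrm{Id}$. By tensorization, $m_\eps$ satisfies $\mathrm{LSI}(\rho_\eps)$ with $1/\rho_\eps=1/\rho+\eps$. Consider the probability measure proportional to $e^{-V(y)-|x-y|^2/(2\eps)}dy$. Its potential has Hessian at least $1/\eps-K$. So its covariance $C_x$ is at most $(1/\eps-K)^{-1}$, and each of its centered moments is bounded uniformly in $x$. We have $\nabla^2V_\eps(x)=\eps^{-1}\mathrm{Id}-\eps^{-2}C_x$, and the higher derivatives of $V_\eps$ are constant multiples of the higher cumulants. Hence
\[
\nabla^2V_\eps\ge-\frac K{1-K\eps},
\]
and all the derivatives of $V_\eps$ of order at least two are bounded. The first part of the proof applies to $V_\eps$, with constants that tend to $\rho$ and $K$.

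As $\eps\to0$, $m_\eps\to m$ in total variation and $\nabla V_\eps\to\nabla V$ locally uniformly. Since \eqref{SDE} does not explode, Gronwall's lemma shows that the solutions associated with $V_\eps$, driven by the same Brownian motion, converge almost surely to the solution associated with $V$. So the corresponding semigroups satisfy $P^\eps_tf\to P_tf$ pointwise and boundedly, for $f\in\mathcal A$. Both inequalities pass to the limit, the second one first for $q-1<e^{\Lambda(t)}(p-1)$ and then by continuity in $q$.

It remains to remove the condition $f\in\mathcal A$. By truncation and smoothing, any $f\ge0$ with finite entropy is a limit in $L^1(\mu)$ of functions of $\mathcal A$ whose entropies converge. Likewise any $f\ge0$ in $L^p(\mu)$ is a limit in $L^p(\mu)$ of functions of $\mathcal A$. We conclude by lower semicontinuity and by the inequality $|P_tf|\le P_t|f|$.
\end{proof}

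\begin{remark}
By tensorization, $\mu$ satisfies $\mathrm{LSI}(\min(\rho,1))$, hence Talagrand's inequality \cite{OV}. So Theorem \ref{main} also gives convergence in the Kantorovich-Wasserstein distance: for every probability density $f$,
\[
W_2^2((P_tf)\mu,\mu)\le\frac2{\min(\rho,1)}\,e^{-\Lambda(t)}\Ent_\mu(f).
\]
\end{remark}

\subsection{Necessity of the log-Sobolev inequality}\label{necessity}

In this section we only assume that $\nabla^2V\ge-K$. For $K=0$, the expressions below are understood as limits.

\begin{theorem}\label{converse}
If $\eta(t)<1$ for some $t>0$, then $m$ satisfies $\mathrm{LSI}(\rho)$ with
\[
\rho=(1-\eta(t))\,\frac K{\sinh^2(\sqrt K\,t)} .
\]
\end{theorem}

\begin{proof}
Let $g\in C_0^\infty(\R^n)$ with $\int g^2dm=1$, and put $I=4\int|\nabla g|^2dm$. We take $f(x,v)=g(x)^2$ and $f_s=P_sf$, and we define $\nu_s$, $b_s$, $\E$ and $\E_v$ as before. Since $f_s\le\|f\|_\infty$, the second moment of $v_s$ is bounded. So $\nu_s$ has a finite second moment and solves the continuity equation with velocity field $b_s$. By \cite[Theorem 8.3.1]{AGS},
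\[
W_2(\nu_0,\nu_s)\le z(s):=\int_0^s\|b_r\|_{L^2(\nu_r)}dr .
\]
The HWI inequality between two measures (\cite{OV}, \cite[Corollary 20.13]{Villani2}) states that $H(\nu_0)-H(\nu_s)\le W_2(\nu_0,\nu_s)\sqrt I+\frac K2W_2^2(\nu_0,\nu_s)$. Thus
\begin{equation}\label{HWI}
H(\nu_0)-H(\nu_s)\le z\sqrt I+\frac K2z^2 .
\end{equation}
On the other hand $\E(s)\le\E(0)=H(\nu_0)$, so that, almost everywhere,
\[
z'(s)^2\le2\E_v(s)=2(\E(s)-H(\nu_s))\le2z\sqrt I+Kz^2 .
\]
Comparison with the maximal solution of this differential equation gives
\[
z(t)\le\frac{\sqrt I}K\left(\cosh(\sqrt K\,t)-1\right).
\]
Going back to \eqref{HWI}, we obtain
\[
(1-\eta(t))\Ent_m(g^2)\le\E(0)-\E(t)\le H(\nu_0)-H(\nu_t)\le\frac{\sinh^2(\sqrt K\,t)}{2K}\,I .
\]
\end{proof}

We arrive at a kinetic version of Gross' theorem.

\begin{corollary}
Assume that $\nabla^2V$ is bounded from below, and fix $\gamma>0$. The following are equivalent:
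\begin{enumerate}
\item $m$ satisfies a log-Sobolev inequality;
\item $\eta(t)\le Ce^{-\lambda t}$ for some $C,\lambda>0$ and every $t\ge0$;
\item $P_t$ is a contraction from $L^p(\mu)$ to $L^q(\mu)$ for some $t>0$ and some $1<p<q<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the first property implies the other two. By Theorem \ref{converse}, it is enough to see that each of the other two gives $\eta(t)<1$ for some $t$. This is clear for the second one. For the third one the argument is standard. By the Riesz-Thorin theorem, $P_t$ is a contraction from $L^{p_\theta}$ to $L^{q_\theta}$ for $\theta\in[0,1]$, where $1/p_\theta=1-\theta/p'$ and $1/q_\theta=1-\theta/q'$. Differentiating at $\theta=0$ gives $\eta(t)\le q'/p'<1$.
\end{proof}

\subsection{Optimality of the rate}\label{rate}

Gaussian potentials account for the dependence of $\Lambda$ on $\gamma$, $\rho$ and $t$; see also \cite{CLW,LL2}. The new point is the dependence on $K$. We use a potential under which the energy has large fluctuations, while the noise can only change the energy slowly. This mechanism is a known obstacle for Hamiltonian Monte Carlo methods \cite{Betancourt}.

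\begin{theorem}\label{sharp}
There is a universal constant $C$ with the following property. For all $\gamma,\rho,t>0$ and $K\ge0$, there exist $n\ge1$ and a smooth potential $V$ on $\R^n$ such that $m$ satisfies $\mathrm{LSI}(\rho)$, $-K\le\nabla^2V\le\rho+K$, and
\[
\eta(t)\ge\|P_t\|_0^2\ge e^{-C\Lambda(t)} .
\]
\end{theorem}

\begin{proof}
The change of variables $(x,t,\gamma,K)\mapsto(\sqrt\rho\,x,\sqrt\rho\,t,\gamma/\sqrt\rho,K/\rho)$ preserves $\Lambda(t)$, so we may assume that $\rho=1$. Then $\Lambda(t)$ is comparable to the minimum of $\gamma t^3$ and $\gamma t/(\gamma^2+1+K)$. By \eqref{lin}, it suffices to find, for each of these two quantities, a potential for which $-\ln\|P_t\|_0$ is at most a universal multiple of that quantity.

\medskip

\textit{The Gaussian case.} Let $n=1$ and $V=x^2/2$, so that $Lx=-v$ and $Lv=x-\gamma v$. Writing $P_tx=r(t)(x\cos\theta(t)-v\sin\theta(t))$, we find
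\[
r'=-\gamma r\sin^2\theta,\qquad\theta'=1-\gamma\sin\theta\cos\theta,\qquad r(0)=1,\quad\theta(0)=0 .
\]
For $t\le1$ we have $0\le\theta(t)\le t$. So $\sin^2\theta(t)\le t^2$ for all $t$, and $\|P_t\|_0\ge e^{-\gamma t^3/3}$. Moreover, the eigenvalues of $L$ on linear functions are the roots of $z^2+\gamma z+1$. Hence
\[
-\ln\|P_t\|_0\le t\min(\gamma/2,2/\gamma)\le\frac{4\gamma t}{\gamma^2+1}.
\]
This settles the first quantity, and also the second one if $K$ is bounded by a universal constant.

\medskip

\textit{A radial potential.} Fix a smooth nondecreasing function $\chi$ on $[0,\infty)$, with $\chi(s)=s$ near $0$ and $\chi=1$ on $[\frac12,\infty)$. For $3\le k\le n$, let $R=\sqrt{n/k}\ge1$ and
\[
\psi(r)=r+(\sqrt k-1)R\,\chi(r/R).
\]
The map $x\mapsto\psi(|x|)x/|x|$ is a smooth diffeomorphism of $\R^n$. Its differential is symmetric with eigenvalues $\psi'\ge1$ and $\psi/r\ge1$, so its inverse is $1$-Lipschitz. Let $m$ be the image of $\N$ under this inverse. Then $m$ satisfies $\mathrm{LSI}(1)$, and its potential is $V(x)=U(|x|)$, where
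\[
U=\frac12\psi^2-(n-1)\ln\frac\psi r-\ln\psi' .
\]
We claim that $|U''|\le C_0k$ for a universal $C_0$, and we check this term by term.
\begin{itemize}
\item We have $\psi'\le C\sqrt k$ and $|\psi''|\le C\sqrt k/R$, and $\psi\le\sqrt kR$ on the support of $\psi''$. This bounds $(\psi^2/2)''$.
\item We have $\psi/r=1+(\sqrt k-1)\tilde\chi(r/R)$, where $\tilde\chi(s)=\chi(s)/s$ satisfies $|\tilde\chi'|+|\tilde\chi''|\le C\tilde\chi$. So the second term contributes at most $Cn/R^2=Ck$.
\item The third term contributes at most $Ck/R^2\le Ck$.
\end{itemize}
Since $U'(0)=0$, we also have $|U'/r|\le C_0k$, and so $\|\nabla^2V\|\le C_0k$. We may assume that $K\ge3C_0$. We take $k=K/C_0$ and let $n\to\infty$.

\medskip

\textit{A slow mode.} Write $r=|x|=R+y$. Under $m$, the variable $\psi(r)$ is the norm of a standard Gaussian vector. We have $|y|\le|\psi(r)-\sqrt n|$, and $\psi(r)=\sqrt n+y$ for $y\ge-R/2$. Hence each moment of $y$ is bounded uniformly in $n$, and $y$ converges in law to a centered Gaussian variable of variance $\frac12$. Consider the functions
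\[
g_1=\frac{|x|^2-R^2}{2R},\qquad g_2=\frac{x\cdot v}R,\qquad g_3=\frac{|v|^2-n}{\sqrt{2n}} .
\]
They are orthogonal in $L^2(\mu)$, their means tend to $0$, and their squared norms tend to $\frac12$, $1$ and $1$. A direct computation gives
\[
L^*g_1=g_2,\qquad L^*g_2=-\frac{rU'-n}R-\gamma g_2+\sqrt{2k}\,g_3,\qquad L^*g_3=-\sqrt{\frac2k}\,\frac{U'}r\,g_2-2\gamma g_3 .
\]
For $y\ge-R/2$ we have
\[
U'=\frac{2\sqrt n\,y+y^2+1}{\sqrt n+y}+\frac{n-1}r .
\]
Therefore, locally uniformly in $y$,
\[
g_1\to y,\qquad\frac{rU'-n}R\to2y,\qquad\frac{U'}r\to k .
\]
These three functions are bounded by $C(k)(1+y^2)$ for all $r\ge0$. For the second one, this is because it is bounded at $r=R$ and its derivative in $r$ is at most $2C_0k(1+|y|)$ in absolute value. Also, given $x$, the variable $g_2$ is centered Gaussian with variance at most $(1+|y|)^2$. It follows that $L^*g_i-\sum_jM_{ij}g_j\to0$ in $L^2(\mu)$, where
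\[
M=\begin{pmatrix}0&1&0\\-2&-\gamma&\sqrt{2k}\\0&-\sqrt{2k}&-2\gamma\end{pmatrix}.
\]
The characteristic polynomial of $M$ is
\[
z\left((z+\gamma)(z+2\gamma)+2k+2\right)+4\gamma .
\]
It is positive at $0$. It is nonpositive at $-\lambda_1$, where $\lambda_1=4\gamma/(\frac34\gamma^2+2k+2)$, because $\lambda_1\le\gamma/2$. So $M$ has a real eigenvalue $-\lambda\in[-\lambda_1,0)$. Let $(c_i)$ be a corresponding left eigenvector, and let $g=\sum c_ig_i$. Then
\[
\|P_t^*g-e^{-\lambda t}g\|_2\le t\,\|L^*g+\lambda g\|_2\to0,
\]
while the mean of $g$ tends to $0$ and its norm has a positive limit. For $n$ large we thus have $\|P_t\|_0=\|P_t^*\|_0\ge e^{-2\lambda_1t}$. Since $\lambda_1\le C\gamma/(\gamma^2+1+K)$, the proof is complete.
\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{sharp} determine the worst value of $-\ln\eta(t)$ up to a universal factor, and an additional upper bound $\nabla^2V\le\rho+K$ does not change its order. The best friction is of order $\sqrt{\rho+K}$, and it gives a rate of order $\rho/\sqrt{\rho+K}$. The dimension in Theorem \ref{sharp} depends on the parameters; we do not determine the optimal rate in a fixed dimension.
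\end{remark}

\subsection{Optimality of the Hessian bound}\label{hessian}

It is natural to ask whether the log-Sobolev inequality alone implies the decay of the entropy, or whether it does so under Villani's condition $\|\nabla^2V\|\le c(1+|\nabla V|)$. The answer to both questions is negative.

\begin{theorem}\label{counter}
Let $n\ge2$, and let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There exists a smooth potential $V$ on $\R^n$ such that $m$ satisfies a log-Sobolev inequality,
\[
\|\nabla^2V(x)\|\le\omega(|x|),\qquad\|\nabla^2V\|\le c(1+|\nabla V|)\quad\text{for some }c,
\]
and $\eta(t)=1$ for every $\gamma>0$ and every $t>0$.
\end{theorem}

For this potential, $P_t$ converges exponentially fast in $H^1(\mu)$, by \cite[Theorem 35]{Villani1}. The construction uses valleys with a horizontal floor, which are drained by a very narrow canyon. The gradient flow enters the canyon and goes down, whereas a particle with inertia keeps flying over it.

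We fix three nonnegative smooth functions:
\begin{itemize}
\item $\zeta$, compactly supported in $(1,4)$, with $\zeta(s)=5-s^2/2$ on $[2,3]$;
\item $\theta$, defined on $[0,\infty)$ and supported in some interval $[0,M]$, with $\theta(s)=1+s$ on $[0,1]$ and $\theta'\ge-1/(2\|\zeta\|_\infty)$;
\item $\chi$, nondecreasing, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$.
\end{itemize}
For $0<\eps<1$ and $x\in\R^2$, let
\[
U_\eps(x)=\frac{|x|^2}2+\chi\left(\frac{|x_1|}{\eps^4}\right)\theta(|x_1|)\,\zeta(x_2).
\]
This function is smooth, and it is equal to $|x|^2/2$ outside $D=[-M,M]\times[1,4]$.

\begin{lemma}\label{PL}
There are constants $c,C>0$, independent of $\eps$, such that $|x|^2/2\le U_\eps\le C|x|^2$ and $|\nabla U_\eps|\ge c|x|$.
\end{lemma}

\begin{proof}
The only point to check is that $|\nabla U_\eps|$ is bounded from below on $D$, and we may assume that $x_1\ge0$. If $x_1\ge1$, then $\partial_1U_\eps\ge\frac12$. If $x_1\le1$, then
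\[
\partial_1U_\eps\ge\chi\zeta,\qquad\partial_2U_\eps\ge1-2\chi|\zeta'| .
\]
If $\chi|\zeta'|\le\frac14$, the second derivative listed is at least $\frac12$. Otherwise we use the inequality $\zeta'^2\le2\|\zeta''\|_\infty\zeta$, which holds because $\zeta\ge0$. It gives $\chi\zeta\ge\chi^2\zeta\ge1/(32\|\zeta''\|_\infty)$.
\end{proof}

\begin{lemma}\label{ball}
Let $\gamma,T>0$, and let $x(t)$ be the solution of $\ddot x+\gamma\dot x+\nabla U_\eps(x)=0$ which starts at rest from $(\eps,\frac52)$. If $\eps$ is small enough, then for $t\in[0,T]$ we have $x(t)\in[-\frac12,\frac12]\times[2,3]$ and
\[
5\le\frac12|\dot x(t)|^2+U_\eps(x(t))\le5+3\eps .
\]
\end{lemma}

\begin{proof}
In this proof, the constants $c,C>0$ depend on $\gamma$ and $T$ but not on $\eps$, and $\eps$ is small. Let $e(t)=\frac12|\dot x|^2+U_\eps-5$. Then $\dot e=-\gamma|\dot x|^2$ and $\eps\le e(0)\le3\eps$. In particular, $e$ and $\dot x$ are bounded.

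We call \textit{canyon} the strip $|x_1|\le\eps^4$. Let $t_*$ be the largest time in $[0,T]$ up to which the trajectory stays in the box $[-\frac12,\frac12]\times[2,3]$ and has spent a total time at most $\eps^2$ in the canyon. We work on $[0,t_*]$. Outside the canyon,
\[
U_\eps=5+\frac{x_1^2}2+\zeta(x_2)|x_1|,\qquad\frac12\le\zeta\le3,
\]
so that $|x_1|\le6\eps$, $|\dot x|^2\le2e$, $|\partial_2U_\eps|\le C\eps$ and $|\partial_1U_\eps|\le C$. Inside the canyon, $U_\eps\le5+4\eps^4$ and $|\partial_2U_\eps|\le C$. Integrating the equation for $x_2$, we get $|\dot x_2|\le C\eps$. Moreover $\dot e\ge-2\gamma e$ outside the canyon and $\dot e\ge-2\gamma e-C$ inside, so
\[
e(t)\ge e^{-2\gamma T}\eps-C\eps^2\ge c\eps .
\]
Consequently, inside the canyon,
\[
\frac12\dot x_1^2\ge e-4\eps^4-\frac12\dot x_2^2\ge c\eps .
\]
Each visit to the canyon is therefore monotone in $x_1$, and lasts at most $C\eps^{7/2}$. Between two consecutive visits, $\dot x_1$ changes sign and varies by at least $c\sqrt\eps$, while $|\ddot x_1|\le C$. So there are at most $C\eps^{-1/2}$ visits, and the total time spent in the canyon is at most $C\eps^3<\eps^2$. Since also $|x_1|\le6\eps$ and $|x_2-\frac52|\le C\eps$, none of the constraints defining $t_*$ is attained. Hence $t_*=T$, and $0\le e\le3\eps$ on $[0,T]$.
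\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We may assume that $\omega(r)\le1+r$. It is enough to treat the case $n=2$, since adding independent standard Gaussian coordinates preserves all the required properties. For $k\ge2$, let $\ell_k=k+1+\sup\|\nabla^2U_{1/k}\|$. Choose $R_k$ such that
\[
R_{k+1}\ge5R_k,\qquad\omega(R_k)\ge\ell_k,\qquad R_k\ge e^{k\ell_k}.
\]
The rectangles $R_kD$ are disjoint. We define $V(x)=R_k^2U_{1/k}(x/R_k)$ on $R_kD$, and $V(x)=|x|^2/2$ elsewhere. Then $V$ is smooth and $\|\nabla^2V(x)\|\le\omega(|x|)$. By Lemma \ref{PL},
\[
\frac{|x|^2}2\le V\le C|x|^2,\qquad|\nabla V|\ge c|x| .
\]
Since $\omega(r)\le1+r$, Villani's condition follows.

\medskip

The log-Sobolev inequality comes from a classical argument. The function $Q=\frac14|\nabla V|^2-\frac12\Delta V$ satisfies $Q\ge c'V-C'$ with $c'>0$. Let $g\in C_0^\infty(\R^2)$ with $\int g^2dm=1$, and let $h=g\sqrt{dm/dx}$. Then
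\[
\int|\nabla g|^2dm=\int\left(|\nabla h|^2+Qh^2\right)dx,\qquad\Ent_m(g^2)=\int\left(\ln h^2+V\right)h^2dx+\ln\int e^{-V}dx .
\]
The Euclidean log-Sobolev inequality $\int h^2\ln h^2dx\le\int|\nabla h|^2dx+C$ gives a defective log-Sobolev inequality for $m$. Since $Q\to\infty$, the operator $-\Delta+Q$ has compact resolvent, so $m$ also satisfies a Poincar\'e inequality. Together, these two inequalities imply a log-Sobolev inequality \cite[Proposition 5.1.3]{BGL}.

\medskip

Now fix $\gamma,t>0$, and let $E(x,v)=V(x)+|v|^2/2$. Let $z_k(s)=(x(s),\dot x(s))$ be the trajectory of Lemma \ref{ball} for $\eps=1/k$ and $T=t$, with $k$ large. We start \eqref{SDE} from the uniform law $f_k\mu$ on the unit ball of $\R^4$ centered at $R_kz_k(0)$. As long as $x_s\in R_kD$, the process $(x_s,v_s)/R_k$ solves the same equation as $z_k$, perturbed by the noise $\sqrt{2\gamma}\,dB_s/R_k$. For $k\ge\gamma$, the drift of this equation is $\ell_k$-Lipschitz. By Gronwall's lemma, for $s\le t$ and up to the exit time from $R_kD$,
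\[
\left|\frac{(x_s,v_s)}{R_k}-z_k(s)\right|\le e^{(t-k)\ell_k}\left(1+\sqrt{2\gamma}\,\sup_{r\le t}|B_r|\right).
\]
The right-hand side tends to zero, even after multiplication by $\ell_k$. The position $x(s)$ stays at distance at least $\frac12$ from the boundary of $D$, so with probability tending to one no exit occurs before time $t$. Since $|\nabla U_{1/k}(x)|\le\ell_k|x|$, Lemma \ref{ball} shows that $E(x_t,v_t)/R_k^2\to5$ in probability, and that $E/R_k^2\to5$ uniformly on the initial ball. Therefore
\[
\Ent_\mu(f_k)=\int Ef_k\,d\mu+O(1)=(5+o(1))R_k^2 .
\]
For $0<\lambda<1$, the function $e^{\lambda E}$ is $\mu$-integrable. The variational formula for the entropy and the inequality $E\ge0$ give
\[
\Ent_\mu(P_tf_k)\ge\lambda\int E\,P_tf_k\,d\mu-\ln\int e^{\lambda E}d\mu\ge(5\lambda-o(1))R_k^2 .
\]
Hence $\eta(t)\ge\lambda$ for every $\lambda<1$.
\end{proof}

If no bound at all is imposed on the Hessian, even the convergence in $L^2$ fails, and it does so already on the line. The obstruction is the slow diffusion of the energy in a narrow well, which goes back to Kramers \cite{Kramers}.

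\begin{proposition}
There is a smooth potential $V\ge0$ on $\R$ such that $m$ satisfies $\mathrm{LSI}(1)$ and $\|P_t\|_0=1$ for every $\gamma>0$ and every $t>0$.
\end{proposition}

\begin{proof}
For $k\ge7$, let $\delta_k=e^{-k^2}$ and $J_k=[3k-\delta_k,3k+1+\delta_k]$. Let $\psi$ be a smooth function such that $\psi'=\delta_k$ on $[3k,3k+1]$, $\delta_k\le\psi'\le1$ on $J_k$, and $\psi'=1$ outside the intervals $J_k$. The image $m$ of $\N$ under $\psi$ satisfies $\mathrm{LSI}(1)$. Its potential is given by $V(\psi(s))=s^2/2+\ln\psi'(s)\ge0$.

Let $E_k=(3k-1)^2/2$. The interval $I_k=\psi(J_k)$ has length at most $3\delta_k$. We have $V\ge E_k$ at the endpoints of $I_k$, $V\ge E_k-k^2$ on $I_k$, and $V\le E_k-3$ on $\psi([3k,3k+1])$. Let $\chi$ be a smooth function equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$, and put
\[
g_k(x,v)=\mathbf 1_{I_k}(x)\,\chi\left(V(x)+\frac{v^2}2-E_k\right).
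\]
Then $g_k\in C_0^\infty(\R^2)$ and $Yg_k=0$, so that $Lg_k=\gamma\mathbf 1_{I_k}(v^2\chi''+(1-v^2)\chi')$. On the support of $Lg_k$ we have $v^2\le2k^2$ and $V+v^2/2\ge E_k-2$. Moreover $g_k=1$ on $\psi([3k,3k+1])\times[-1,1]$. It follows that
\[
\|Lg_k\|_2^2\le C\gamma^2k^5\delta_ke^{-E_k},\qquad\|g_k\|_2^2\ge c\,e^{-E_k-6k}.
\]
Hence $\|P_tg_k-g_k\|_2\le t\|Lg_k\|_2=o(\|g_k\|_2)$. The mean of $g_k$ is also $o(\|g_k\|_2)$, because the measure of its support tends to zero. This gives $\|P_t\|_0=1$.
\end{proof}

\end{document}
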